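\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{product}{Product Theorem}
\newtheorem*{darroch}{Darroch's Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\codim}{codim}

\title{Zonotopes without the Sperner property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the face lattice of a zonotope, and hence that of a real hyperplane arrangement or an oriented matroid, need not have the Sperner property. The least dimension in which the property fails is five, and it also fails in every dimension at least seven. There are counterexamples among the graphical zonotopes of series-parallel graphs. There are also zonotopes in which every largest antichain uses faces of linearly many different dimensions. In the positive direction, we prove that the $(k+1)$-faces of a $d$-dimensional zonotope can be matched into its $k$-faces whenever $k\geq (d-2)/2$.
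\end{abstract}

\maketitle

\section{Introduction}

In 1928, Sperner \cite{Sperner} proved that no antichain of subsets of a finite set is larger than the largest family of subsets of one size. A finite graded poset is called \emph{Sperner} if, in the same way, one of its rank levels is a largest antichain. Rota \cite{Rota} asked whether this is true of the lattice of partitions of a set. Dilworth and Greene \cite{DG} showed that geometric lattices need not be Sperner, and Canfield \cite{Canfield} later showed that large partition lattices are not.

A real hyperplane arrangement has a second lattice besides its geometric lattice of flats, namely its lattice of faces. This is dual to the face lattice of a \emph{zonotope}, a Minkowski sum of finitely many segments. We call a zonotope \emph{Sperner} if its face lattice is. The cube, for example, is Sperner; see \cite{Engel}.

The faces of an arrangement are under tighter control than its flats. The average face of an arrangement has at most as many subfaces of each dimension as a cube does \cite{FTT}, and this restricts the ratios of the face numbers; see also \cite{FST}. It is therefore natural to ask whether every zonotope is Sperner. We know of no earlier answer, and we have not located a printed statement of the question for this class. We show that the answer is no, and we find the first dimension in which the property fails.

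\begin{main}
Every zonotope of dimension at most four is Sperner. For $d=5$, and for every $d\geq 7$, there is a $d$-dimensional zonotope which is not Sperner.
\end{main}

Two questions are not settled here. We do not know whether every six-dimensional zonotope is Sperner. Our examples also do not decide whether the face numbers of a zonotope are always unimodal. For the numbers of flats of a matroid, unimodality was recently disproved \cite{DLW, DLLW}.

In the rest of this section we state some more precise results. In Section 2, we prove the positive part of the Main Theorem. In Section 3, we describe the operation which produces all of our examples, and in Section 4 we apply it.

\subsection{The examples}

One five-dimensional example is easy to write down. Let $e_1,\dots,e_5$ be the standard basis of $\R^5$.

\begin{theorem}\label{explicit}
The zonotope generated by the $46$ vectors
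\[
e_1,\quad e_2,\quad e_3,\quad e_1+e_2+e_3,\quad e_4-je_1,\quad e_5-je_2 \qquad (1\leq j\leq 21)
\]
has $f$-vector $(6776,\,19272,\,19358,\,7916,\,1056)$, and it has an antichain of $19368$ faces.
\end{theorem}

The \emph{graphical zonotope} of a graph is generated by the vectors $e_a-e_b$, where $ab$ runs over the edges. Even in this small class, the Sperner property fails.

\begin{theorem}\label{graphic}
Let $G_n$ be obtained from a $4$-cycle by adding $2n$ paths of length two between the ends of one edge, and $3n$ paths of length two between the ends of another. For all sufficiently large $n$, the graphical zonotope of $G_n$ is not Sperner.
\end{theorem}

One might still hope that a largest antichain can always be found in a bounded number of levels. This is false too.

\begin{theorem}\label{many}
For every $q\geq 1$, there is a zonotope of dimension $4q$ in which every largest antichain contains faces of each of the dimensions $q,q+1,\dots,q+\lfloor q/3\rfloor$.
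\end{theorem}

To build the examples, we colour some hyperplanes of a small arrangement red and glue a large arrangement onto each of them. Campbell, Kroeker and Lund \cite[Section 1.1]{CKL} attach long lines to the red points of a matroid in this way, in order to make its hyperplanes large. For us, the effect is that almost no face lies on a red hyperplane. After a negligible set is removed, the face poset then splits into mutually incomparable pieces, one for each region of the red arrangement. It remains to make two of these pieces peak at different ranks.

\subsection{Matchings between levels}

The positive part of the Main Theorem follows from a result which holds in every dimension.

\begin{theorem}\label{matching}
Let $Z$ be a zonotope of dimension $d\geq 2$, and let $k$ be an integer with $(d-2)/2\leq k\leq d-1$. There is an injection which sends each $(k+1)$-face of $Z$ to a $k$-face contained in it.
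\end{theorem}

The range of $k$ cannot be enlarged. If $Z$ has $n$ generators in general position, then its numbers of $k$-faces, for $0\leq k\leq d-1$, are asymptotically proportional to $\binom{d-1}{k}$ as $n\to\infty$. So for $k<(d-2)/2$ it has more $(k+1)$-faces than $k$-faces when $n$ is large.

\subsection{Arrangement terminology}

An \emph{arrangement} is a finite set of linear hyperplanes in $\R^d$; we say \emph{affine arrangement} when affine hyperplanes are allowed. Its \emph{rank} is the dimension of the span of its normal vectors, and it is \emph{essential} if its rank is $d$. Fix an equation for each hyperplane. A \emph{face} is a non-empty set consisting of all points with a given vector of signs, and a \emph{region} is a face of codimension zero. If $X$ is an intersection of hyperplanes of $\cA$, then the \emph{restriction} $\cA^X$ is the arrangement cut out in $X$ by the hyperplanes not containing $X$.

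We write $\sigma\leq\tau$ if $\tau$ lies in the closure of $\sigma$. Equivalently, the sign vector of $\tau$ is obtained from that of $\sigma$ by changing some entries to zero. For an essential arrangement, this poset is isomorphic to the poset of non-empty faces of the zonotope generated by the normal vectors. Faces of codimension $k$ correspond to $k$-faces of the zonotope; see \cite[Lecture 7]{Ziegler}. The empty face has no bearing on the Sperner property, so we ignore it.

The \emph{face polynomial} of a linear or affine arrangement $\cA$ is
\[
f_{\cA}(x)=\sum_{\sigma}x^{\codim\sigma}.
\]
We write $[x^k]p$ for the coefficient of $x^k$ in a polynomial $p$. A \emph{mode} of $p$ is an integer $k$ for which this coefficient is largest.

\section{Matchings and low dimensions}

The \emph{region graph} of an arrangement has the regions as its vertices. Two regions are adjacent if their sign vectors differ in exactly one entry, so the edges correspond to the faces of codimension one. The next lemma is proved by the induction which Haussler, Littlestone and Warmuth \cite{HLW} use to bound the density of a subgraph of the cube by its VC-dimension. Starting that induction at rank two improves the bound from $r$ to $r-1$, and we need this improvement.

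\begin{lemma}\label{density}
Let $r\geq2$, and let $\cA$ be an arrangement of rank at most $r$. Every set $S$ of regions spans at most $(r-1)|S|$ edges of the region graph.
\end{lemma}

\begin{proof}
If $r=2$, then the region graph has maximum degree at most two, and the result follows. For $r\geq3$ we use induction on $r+|\cA|$, the empty arrangement being trivial. Write $e(S)$ for the number of edges spanned by $S$, and choose $H\in\cA$.

Let $S'$ be the set of regions of $\cA\setminus\{H\}$ containing a member of $S$, and let $S''$ be the set of those containing two. Then $|S|=|S'|+|S''|$. By intersecting with $H$, we regard $S''$ as a set of regions of $\cA^H$, which has rank at most $r-1$.

Exactly $|S''|$ edges spanned by $S$ cross $H$. Each of the other edges gives an edge spanned by $S'$ when the entry for $H$ is forgotten. An edge spanned by $S'$ arises at most twice in this way. If it arises twice, then both of its ends are in $S''$. These ends are separated by only one hyperplane, so they are adjacent as regions of $\cA^H$. Hence
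\[
e(S)\leq e(S')+e(S'')+|S''|\leq (r-1)|S'|+(r-2)|S''|+|S''|=(r-1)|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{matching}]
Let $\cA$ be the essential arrangement in $\R^d$ corresponding to $Z$. Let $T$ be a set of faces of $\cA$ of codimension $k+1$, and let $N$ be the set of faces of codimension $k$ whose closures contain a member of $T$. By Hall's Theorem, it suffices to show that $|N|\geq|T|$.

We count the pairs $(\sigma,X)$ in which $\sigma\in T$ and $X\supseteq\sigma$ is an intersection of hyperplanes of $\cA$ with codimension $k$. Each $\sigma\in T$ lies on $k+1$ hyperplanes with independent normals, so it is in at least $k+1$ pairs.

Now fix $X$. The restriction $\cA^X$ has rank $d-k$. Each $\sigma\in T$ contained in $X$ is an edge of the region graph of $\cA^X$, and both ends of this edge are in $N$. Each member of $N$ is a region of exactly one such restriction. Applying Lemma \ref{density} to each $X$ and summing gives
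\[
(k+1)|T|\leq\max\{d-k-1,\,1\}\,|N|\leq(k+1)|N|,
\]
as required.
\end{proof}

\begin{corollary}\label{low}
Every zonotope of dimension $d\leq4$ is Sperner.
\end{corollary}

\begin{proof}
We may assume that $d\geq2$. Every vertex is on at least two edges, and every edge has two vertices. So, by Hall's Theorem, the vertices can be matched into the edges. By Theorem \ref{matching}, the $(k+1)$-faces can be matched into the $k$-faces for every $k\geq1$. Together, these matchings partition the non-empty faces into chains, each of which contains an edge. Thus no antichain is larger than the set of edges.
\end{proof}

The same argument shows that a six-dimensional zonotope is Sperner whenever its edges can be matched into its $2$-faces. We have not been able to prove that such a matching always exists.

\section{Gluing along red hyperplanes}

Let $\cA$ be an essential arrangement in $\R^r$. Colour $t\geq1$ of its hyperplanes red and the others blue, and let $\rho_1,\dots,\rho_t$ be linear forms defining the red ones. A \emph{red region} is a region of the arrangement of red hyperplanes. For a red region $C$, let
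\[
b_C(x)=\sum_{\sigma\subseteq C}x^{\codim\sigma},
\]
where the sum is over the faces of $\cA$ contained in $C$. These faces lie on blue hyperplanes only.

For each $i\in\{1,\dots,t\}$, let $\cG_i$ be an essential affine arrangement in $\R^{s_i}$, where $s_i\geq1$. Write its hyperplanes as $\lambda(y)=c$, with $\lambda$ linear. Let $\cG_i^0$ be the arrangement of the corresponding linear hyperplanes $\lambda(y)=0$. Let $g_i$ and $h_i$ be the face polynomials of $\cG_i$ and $\cG_i^0$, and put $g=g_1\cdots g_t$.

The \emph{glued arrangement} $\cA^*$ lies in $\R^r\times\R^{s_1}\times\dots\times\R^{s_t}$, with coordinates $(u,y_1,\dots,y_t)$. It consists of the hyperplanes of $\cA$, regarded as equations in $u$, together with the hyperplane
\[
\lambda(y_i)=c\,\rho_i(u)
\]
for each $i$ and each hyperplane $\lambda(y)=c$ of $\cG_i$. It is essential, so it corresponds to a zonotope of dimension $r+s_1+\dots+s_t$.

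\begin{proposition}\label{faces}
The face polynomial of $\cA^*$ is
\begin{equation}\label{formula}
f_{\cA^*}(x)=\sum_{\sigma}x^{\codim\sigma}\prod_{i\,:\,\rho_i|_\sigma\neq0}g_i(x)\prod_{i\,:\,\rho_i|_\sigma=0}h_i(x),
\end{equation}
where $\sigma$ runs over the faces of $\cA$. For a red region $C$, let $P_C$ be the poset of faces of $\cA^*$ on which $u\in C$. Then:
\begin{enumerate}
\item $P_C$ is the product of the poset of faces of $\cA$ in $C$ with the face posets of $\cG_1,\dots,\cG_t$. In particular, $P_C$ has $[x^k](b_Cg)$ faces of codimension $k$.
\item If $C\neq C'$, then no face in $P_C$ is comparable with a face in $P_{C'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a face $\sigma$ of $\cA$, and let $u\in\sigma$. If $\rho_i(u)\neq0$, then the signs of the forms $\lambda(y_i)-c\rho_i(u)$ are the signs of $\lambda(y_i/\rho_i(u))-c$, multiplied by the sign of $\rho_i$ on $\sigma$. They therefore specify the face of $\cG_i$ containing $y_i/\rho_i(u)$. If $\rho_i(u)=0$, then they specify the face of $\cG_i^0$ containing $y_i$.

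For each $u\in\sigma$, these faces can be chosen freely and independently for different $i$, and their codimensions add to that of $\sigma$. This gives (\ref{formula}). Since the order on faces is defined entrywise on sign vectors, it also gives (1). For (2), some $\rho_i$ has opposite non-zero signs on $C$ and $C'$, which cannot happen for comparable faces.
\end{proof}

The \emph{gain} of the gluing is the number
\[
\Gamma=\sum_C\max_k\,[x^k](b_Cg)\;-\;\max_k\sum_C[x^k](b_Cg),
\]
where $C$ runs over the red regions. It is positive exactly when the polynomials $b_Cg$ have no common mode. Let $E$ be the number of faces of $\cA^*$ which lie on a red hyperplane.

\begin{lemma}\label{gain}
If $\Gamma>E$, then the zonotope of $\cA^*$ is not Sperner. Moreover, if $h_i(1)\leq g_i(1)$ for all $i$, then
\begin{equation}\label{error}
E\leq f_{\cA}(1)\,g(1)\,\max_i\frac{h_i(1)}{g_i(1)}.
\end{equation}
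\end{lemma}

\begin{proof}
Take a largest level of each $P_C$. By Proposition \ref{faces}, the union of these levels is an antichain of size $\sum_C\max_k[x^k](b_Cg)$. On the other hand, $\cA^*$ has at most $E+\sum_C[x^k](b_Cg)$ faces of codimension $k$. The antichain therefore exceeds every level by at least $\Gamma-E$.

For (\ref{error}), set $x=1$ in (\ref{formula}), and note that each term which contributes to $E$ has at least one factor $h_i(1)$.
\end{proof}

We mostly take each $\cG_i$ to consist of $m$ affine hyperplanes in general position, with $m$ large and everything else fixed. We call this the \emph{generic gluing}. By Buck's formula \cite{Buck},
\[
g_i(x)=\sum_{j=0}^{s_i}\binom mj(1+x)^j.
\]
An arrangement of at most $m$ linear hyperplanes in $\R^{s_i}$ has $O(m^{s_i-1})$ faces. So, with $s=s_1+\dots+s_t$ and $\kappa=1/(s_1!\cdots s_t!)$, the generic gluing satisfies
\begin{equation}\label{generic}
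g(x)=\kappa m^{s}(1+x)^{s}+O(m^{s-1})\qquad\text{and}\qquad E=O(m^{s-1}),
\end{equation}
where the first estimate holds coefficient by coefficient.

\begin{corollary}\label{criterion}
If the polynomials $b_C(x)(1+x)^s$ have no common mode, then, for all sufficiently large $m$, the zonotope of the generic gluing is not Sperner.
\end{corollary}

\begin{proof}
By (\ref{generic}), there is a constant $\gamma>0$ such that $\Gamma=\gamma m^s+O(m^{s-1})$. This exceeds $E$ when $m$ is large, and so Lemma \ref{gain} applies.
\end{proof}

\section{Proofs of the remaining theorems}

All but one of our examples start from the same arrangement. Let $\cA_0$ consist of the four planes $u_i=0$ in the three-dimensional space
\[
\{u\in\R^4: u_1+u_2+u_3+u_4=0\}.
\]
Its zonotope is the rhombic dodecahedron. Colour the planes $u_1=0$ and $u_2=0$ red.

There are four red regions. In the two where $u_1$ and $u_2$ have opposite signs, the sum $u_3+u_4$ is unrestricted, and all nine pairs of signs of $(u_3,u_4)$ occur. In the region where $u_1,u_2>0$, we have $u_3+u_4<0$, and the pairs which occur are
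\[
(-,-),\quad(+,-),\quad(-,+),\quad(0,-),\quad(-,0).
\]
The last region is the negative of this one. Therefore each of the polynomials
\begin{equation}\label{base}
b(x)=3+2x\qquad\text{and}\qquad b'(x)=4+4x+x^2
\end{equation}
occurs as $b_C$ for exactly two red regions $C$.

\begin{lemma}\label{modes}
For every integer $a\geq1$, the polynomials $p=b(x)(1+x)^{2a}$ and $p'=b'(x)(1+x)^{2a}$ have no common mode.
\end{lemma}

\begin{proof}
We have
\[
p=(1+x)^{2a}+2(1+x)^{2a+1}\qquad\text{and}\qquad p'=p+(1+x)^{2a+2}.
\]
The first expression shows that $a$ is the only mode of $p$. The second gives
\[
[x^{a+1}]p'-[x^a]p'=\left(\binom{2a+2}{a+1}-\binom{2a+2}{a}\right)-\left(\binom{2a}{a}-\binom{2a}{a+1}\right).
\]
This is the $(a+1)$-st Catalan number minus the $a$-th, which is positive for $a\geq1$. So $a$ is not a mode of $p'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion is Corollary \ref{low}.

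Suppose that $d\geq5$ is odd. Apply the generic gluing to $\cA_0$ with $s_1=1$ and $s_2=d-4$. The result has dimension $d$, and $s=d-3$ is even and positive. So Lemma \ref{modes} and Corollary \ref{criterion} apply.

Now suppose that $d\geq8$ is even. Add to $\cA_0$ a new independent coordinate $u_5$ and a red hyperplane $u_5=0$. This doubles each red region and leaves the polynomials (\ref{base}) unchanged. Apply the generic gluing with $s_1=s_2=1$ and $s_3=d-6$. The result has dimension $d$, and $s=d-4$ is even and positive. We conclude as before.
\end{proof}

In dimension five, the count can be done exactly.

\begin{proof}[Proof of Theorem \ref{explicit}]
In the coordinates $(u_1,u_2,u_3,y_1,y_2)$, the given vectors are the normals of the arrangement obtained from $\cA_0$ by taking both $\cG_1$ and $\cG_2$ to be the points $1,\dots,21$ of $\R$. Thus $g_1=g_2=22+21x$ and $h_1=h_2=2+x$.

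Each red plane of $\cA_0$ contains six two-dimensional faces and four rays which are not on the other red plane. The two red planes have two rays and the origin in common. By (\ref{formula}) and (\ref{base}), the face polynomial is
\begin{align*}
&(14+12x+2x^2)(22+21x)^2+2(6x+4x^2)(22+21x)(2+x)+(2x^2+x^3)(2+x)^2\\
&\qquad=6776+19272x+19358x^2+7916x^3+1056x^4+x^5.
\end{align*}
Since $g=484+924x+441x^2$, we have $[x](bg)=3740$ and $[x^2](b'g)=5944$. By Proposition \ref{faces}, there is an antichain consisting of $2\cdot3740$ edges and $2\cdot5944$ two-dimensional faces. Its size is $19368$.
\end{proof}

For graphical zonotopes we cannot use the generic gluing, so we glue on many triangles instead. The gain is then a polynomially small fraction of the number of faces, while the error is an exponentially small fraction.

\begin{proof}[Proof of Theorem \ref{graphic}]
Give each vertex $v$ of $G_n$ a coordinate $z_v$, taken modulo a common translation. Let $u_1,\dots,u_4$ be the differences along the four edges of the consistently oriented $4$-cycle, numbered so that $u_1$ and $u_2$ belong to the two chosen edges. The arrangement of the cycle is then $\cA_0$.

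Suppose that $u_i=z_{v'}-z_v$ and that $vwv'$ is an added path. Putting $y=z_w-z_v$, we see that the edges of this path give the hyperplanes $y=0$ and $y=u_i$. So the arrangement of $G_n$ is a gluing with $s_1=2n$ and $s_2=3n$, in which $\cG_i$ consists of the hyperplanes where some coordinate equals $0$ or $1$. Hence
\[
g_i=(3+2x)^{s_i},\qquad h_i=(2+x)^{s_i},\qquad g=(3+2x)^{5n}.
\]
By (\ref{error}), $E=O\big(5^{5n}(3/5)^{2n}\big)$.

Let $c_k=[x^k]g$. For each fixed integer $j$,
\[
\frac{c_{2n+j+1}}{c_{2n+j}}=\frac{2(3n-j)}{3(2n+j+1)}=1-\frac{5j+3}{6n}+O(n^{-2}).
\]
The ratio $c_{k+1}/c_k$ decreases with $k$. It is greater than one for $k=2n-1$ and less than one for $k=2n$. So $c_{2n}$ is the largest coefficient of $g$, and $c_{2n}\geq5^{5n}/(5n+1)$. It also follows that, for any fixed polynomial $\beta=\sum_i\beta_ix^i$,
\[
[x^{2n+1}](\beta g)-[x^{2n}](\beta g)=\sum_i\beta_i(c_{2n-i+1}-c_{2n-i})=\frac{c_{2n}}{6n}\Big(\sum_i(5i-3)\beta_i+O(n^{-1})\Big).
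\]
The sum in parentheses is $-5$ for $\beta=b$, and it is $3$ for $\beta=b'$.

The polynomials $bg$ and $b'g$ have only negative real roots, so their coefficients are unimodal. Thus, for large $n$, every coefficient of $bg$ of degree at least $2n+1$ is smaller than the largest one by at least $c_{2n}/(3n)$. The same is true of every coefficient of $b'g$ of degree at most $2n$. Every degree is of one of these two kinds, and so
\[
\Gamma\geq\frac{c_{2n}}{3n}\geq\frac{5^{5n}}{3n(5n+1)}.
\]
This exceeds $E$ for large $n$, and the result follows by Lemma \ref{gain}.
\end{proof}

For the last proof, we need to bound the antichains inside each $P_C$. A graded poset has the \emph{normalized matching property} if every subset of a level is comparable with at least as large a proportion of the level below it. This property implies the LYM inequality, which says that the proportions of the levels occupied by an antichain sum to at most one; see \cite{Engel}. We use two classical theorems.

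\begin{product}[\cite{Harper, HK}]
A product of finite graded posets, each having the normalized matching property and log-concave level sizes, again has these two properties.
\end{product}

\begin{darroch}[\cite{Darroch}]
If a polynomial $\sum_k a_kx^k$ has positive coefficients and only real roots, then each of its modes differs by less than one from the mean $\sum_k ka_k/\sum_k a_k$.
\end{darroch}

\begin{proof}[Proof of Theorem \ref{many}]
In $\R^{2q}$, take the red hyperplanes $u_i=0$ and $v_i=0$ and the blue hyperplanes $u_i+v_i=0$, for $1\leq i\leq q$. Apply the generic gluing with every $s_i$ equal to one. The result has dimension $4q$, and $s=2q$.

Let $\Pi_m$ be the face poset of $m$ points on a line. It has $m+1$ minimal and $m$ maximal elements. Any $\ell\geq1$ of the maximal elements cover at least $\ell+1$ minimal ones, so $\Pi_m$ has the normalized matching property. Let $C$ be a red region on which $u_iv_i<0$ for exactly $j$ indices $i$. Then $b_C=(2+x)^j$ and, by Proposition \ref{faces}(1),
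\[
P_C\cong\Pi_1^{\,j}\times\Pi_m^{\,2q}.
\]
By the Product Theorem, $P_C$ satisfies the LYM inequality. In particular, an antichain in $P_C$ is no larger than the largest of the levels which it meets.

Let $W$ be the sum, over all red regions $C$, of the size of a largest level of $P_C$. As in Lemma \ref{gain}, there is an antichain of size $W$. Now fix an integer $a$ with $0\leq a\leq q/3$, and choose a red region $C$ with $j=3a$. The polynomial $(2+x)^{3a}(1+x)^{2q}$ has mean $q+a$, so by Darroch's Theorem this is its only mode. By (\ref{generic}), there is a constant $\gamma>0$, depending only on $q$, such that for large $m$ the level of rank $q+a$ in $P_C$ exceeds every other level of $P_C$ by at least $\gamma m^{2q}$.

It follows that an antichain with no face of dimension $q+a$ has size at most $W-\gamma m^{2q}+E$. Since $E=O(m^{2q-1})$, this is less than $W$ for large $m$, simultaneously for all of the finitely many values of $a$.
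\end{proof}

\end{document}
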